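\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Standing assumption}
\newtheorem*{restateA}{Theorem~\ref{th:swap}}
\newtheorem*{restateB}{Theorem~\ref{th:mixed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\I}[1]{\langle #1\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\from}{\colon\thinspace}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
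\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Convex cocompact extensions of free groups with two fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hyperbolic group that is an extension of a free group by a nonabelian convex cocompact subgroup of $\Out(F_N)$ and has an automorphism that does not coarsely preserve the fibers. We also construct a hyperbolic group with two free-by-free structures, exactly one of which has convex cocompact monodromy. Thus, in contrast with extensions of surface groups, the extension determines neither its fiber nor whether its monodromy is convex cocompact.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a closed orientable surface of genus at least two. A finitely generated subgroup $\Gamma<\Mod(S)$ determines an extension of $\pi_1(S)$ by $\Gamma$, and this extension remembers a great deal about its construction. By work of Farb--Mosher and Hamenst\"adt, it is hyperbolic if and only if $\Gamma$ is convex cocompact~\cite{FM1,Ham}. In particular, convex cocompactness is a property of the abstract extension group. When $\Gamma$ is free and convex cocompact, the fiber can be recovered as well: every quasi-isometry of the extension coarsely permutes the cosets of $\pi_1(S)$. This is the starting point of the quasi-isometric rigidity theorem of Farb--Mosher for these groups~\cite{FM2}.

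There is a parallel theory for a free group $F_N$ of rank $N\geq3$. A subgroup $\Gamma<\Out(F_N)$ determines an extension
\[
1\to F_N\to E_\Gamma\to\Gamma\to1,
\]
where $E_\Gamma$ is the preimage of $\Gamma$ in $\Aut(F_N)$. The first hyperbolic examples with $\Gamma$ nonabelian free are due to Bestvina--Feighn--Handel~\cite{BFH97}. A finitely generated subgroup $\Gamma$ is \emph{convex cocompact} if its orbit maps to the free factor graph are quasi-isometric embeddings~\cite{HH}. Dowdall--Taylor proved that $E_\Gamma$ is hyperbolic whenever $\Gamma$ is convex cocompact and purely atoroidal~\cite{DT1}.

The converse is false, since a reducible automorphism can have a hyperbolic mapping torus~\cite{Brink}. This leaves the problem of characterizing convex cocompactness in terms of the extension; see~\cite{DT2} and~\cite[Section~6]{GG}. Dowdall--Taylor gave a criterion that refers to the position of the fiber in $E_\Gamma$~\cite{DT2}. When $\Gamma$ is cyclic, no reference to the fiber is needed. Although a free-by-cyclic group may fiber in many ways, Mutanguha showed that having an irreducible atoroidal monodromy depends only on the group~\cite{Mut}, extending a theorem of Dowdall--Kapovich--Leininger~\cite{DKL}.

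Two questions therefore arise for nonabelian $\Gamma$. Must a quasi-isometry of a hyperbolic extension by a convex cocompact free group preserve the fibers? If not, is convex cocompactness at least a property of the extension group? We answer both in the negative.

By a \emph{fibration} of a group $E$ we mean a normal subgroup $F$ such that $F$ and $E/F$ are finitely generated nonabelian free groups. Its \emph{monodromy} is the image of $E$ in $\Out(F)$.

\begin{alphathm}\label{th:swap}
There is a hyperbolic group $E$ with a fibration $F$ and an automorphism $\tau$ such that the monodromy of $F$ is convex cocompact, purely atoroidal and free of rank $4$, and $F\cdot\tau(F)=E$. In particular, the quasi-isometry $\tau$ does not send $F$ into a bounded neighborhood of any coset of $F$.
\end{alphathm}

\begin{alphathm}\label{th:mixed}
There is a hyperbolic group $E$ with two fibrations $F$ and $F'$ of the same rank such that the monodromy of $F$ is convex cocompact, while the monodromy of $F'$ contains an element of infinite order that preserves a nontrivial free splitting of $F'$. In particular, the monodromy of $F'$ is not convex cocompact.
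\end{alphathm}

By Theorem~\ref{th:mixed}, no algebraic or geometric property of the group $E_\Gamma$ alone can characterize convex cocompactness of $\Gamma$, even among hyperbolic extensions by free groups.

Groups that fiber in several ways over a nonabelian base are familiar from the surface bundles of Atiyah and Kodaira, and Salter constructed surface bundles over surfaces with arbitrarily many fiberings~\cite{Sal}. Those groups contain $\mathbb{Z}^2$. We know of no earlier hyperbolic group with two fibrations in the above sense.

The construction begins with a product of two free groups $\I{t_j}\times\I{a_i}$, whose presentation complex is a union of squares. We add a free group $B$ and arrange its basis in an array of blocks. Each row of the array is a partition of the basis, and so is each column. Along each diagonal of each square, one block is conjugated to another. Motion along a diagonal is motion in both factors, and this is why both fibrations survive. Finally, in the spirit of the Rips construction~\cite{Rips}, we alter each commutation relation by an element of $B$.

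To control the monodromy we use high powers of fully irreducible automorphisms of the blocks. Each generator of the monodromy is then a fixed automorphism followed by a high power of a reducible atoroidal one. We play ping-pong with these on the space of currents, keeping track of length, as in work of Kapovich--Lustig, Uyanik and Clay--Uyanik~\cite{KL2,U,CU}. This gives atoroidality. Convex cocompactness needs a further argument, and here we use the way in which the blocks of different rows overlap. Three steps away from the place where it is shortest, a conjugacy class displays many turns in every block of a row. The turns from two different rows form a connected Whitehead graph with no cut vertex. Hence two classes in a common proper free factor are shortest at nearly the same place.

The second monodromy in Theorem~\ref{th:mixed} is only shown to contain a reducible element. We do not know whether it can be chosen to have no fully irreducible element at all.

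\medskip

\noindent{\bf Organization of paper.} Sections~\ref{sec:out} and~\ref{sec:currents} state the results we need on outer automorphisms and on currents. In Section~\ref{sec:arrays} we define the groups and exhibit their two fibrations. Section~\ref{sec:dynamics} sets up the ping-pong. The main technical result, a criterion for convex cocompactness, is proved in Section~\ref{sec:cc}. Theorems~\ref{th:swap} and~\ref{th:mixed} are deduced in Section~\ref{sec:proofs}.

\section{Outer automorphisms and Whitehead graphs}\label{sec:out}

Throughout this section and the next, $F$ is a free group of finite rank at least $3$ with a fixed basis.

\subsection{Words and cancellation}

A nontrivial conjugacy class $c$ is represented by a cyclically reduced word, whose length we denote by $|c|$. We say that $c$ \emph{contains} a reduced word $z$ if $z$ or $z\inv$ is a subword of the corresponding bi-infinite periodic word. We use bounded cancellation in the following form.

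\begin{lemma}[{\cite{Coo}; see \cite[Lemma~2.3.1]{BFH00}}]\label{lem:bcl}
For each $\alpha\in\Aut(F)$ there is a constant $K$ with the following property. If $c$ contains $z$, then $\alpha(c)$ contains the word obtained from the reduced form of $\alpha(z)$ by deleting $K$ letters at each end.
\end{lemma}

\subsection{Whitehead graphs}

The \emph{Whitehead graph} of a finite set of conjugacy classes has a vertex for each basis element and each inverse of a basis element. It has an edge joining $x\inv$ to $y$ whenever one of the classes contains the two-letter word $xy$.

\begin{lemma}[{Whitehead; see \cite{Sta}}]\label{lem:whitehead}
If all of the classes are conjugate into one proper free factor of $F$, then their Whitehead graph is disconnected or has a cut vertex.
\end{lemma}

\subsection{Convex cocompact subgroups}

An outer automorphism is \emph{atoroidal} if it has no periodic nontrivial conjugacy class, and \emph{fully irreducible} if it has no periodic conjugacy class of nontrivial proper free factors. We apply the same terms to its representatives in $\Aut(F)$. A torsion-free subgroup is \emph{purely atoroidal} if all of its nontrivial elements are atoroidal.

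The \emph{free factor graph} has a vertex for each conjugacy class of nontrivial proper free factors. Two vertices are adjacent when they have nested representatives.

\begin{theorem}[{\cite[Theorem~1.1]{DT1}}]\label{th:DT}
If $\Gamma<\Out(F)$ is convex cocompact and purely atoroidal, then $E_\Gamma$ is hyperbolic.
\end{theorem}

We also need the following case of a theorem of Clay--Pettet.

\begin{theorem}[{\cite{CP}}]\label{th:CP}
There is an atoroidal fully irreducible automorphism of $F$ that acts trivially on $H_1(F;\mathbb{Z})$.
\end{theorem}

\section{Geodesic currents}\label{sec:currents}

A \emph{current} on $F$ is an $F$--invariant Radon measure on the space of unoriented lines in the Cayley tree; see~\cite{Kap} for background. A current $\nu$ assigns a \emph{weight} to each reduced word, namely the measure of the set of lines through a segment with that label. Its \emph{length} $|\nu|$ is the sum of the weights of the basis elements. Weights are continuous and linear in $\nu$.

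Each nontrivial conjugacy class $c$ defines a current of length $|c|$, whose weights count occurrences of words in $c$. We denote this current by $c$ as well. Multiples of such currents are dense. The group $\Out(F)$ acts continuously and linearly on currents, and hence on the compact space $\PCurr(F)$ of projective classes of nonzero currents. We regard currents on a free factor of $F$ as currents on $F$.

The dynamical statement in the next theorem is due to Uyanik~\cite[Theorem~1.4]{U}, building on~\cite{LU}. The length estimate is~\cite[Lemma~4.3]{CU}. The fully irreducible case goes back to Martin~\cite{Mar}; see also~\cite{KL2}.

\begin{theorem}\label{th:ns}
Let $\varphi\in\Out(F)$ be atoroidal. There are disjoint compact $\varphi$--invariant simplices $\Delta_+(\varphi)$ and $\Delta_-(\varphi)$ in $\PCurr(F)$ with the following property. Given neighborhoods $U_\pm$ of $\Delta_\pm(\varphi)$ and $C>0$, for all sufficiently large $n$ and all nonzero currents $\nu$,
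\[
[\nu]\notin U_{\mp}\quad\Longrightarrow\quad \varphi^{\pm n}[\nu]\in U_{\pm}\ \text{ and }\ |\varphi^{\pm n}\nu|\geq C|\nu|.
\]
If $\varphi$ is also fully irreducible, then each $\Delta_\pm(\varphi)$ is a single point $[\mu_\pm(\varphi)]$.
\end{theorem}

In the fully irreducible case, neither $[\mu_+(\varphi)]$ nor $[\mu_-(\varphi)]$ is represented by a conjugacy class, since $\varphi$ is atoroidal. So for every nontrivial class $c$ we have $\varphi^{\pm n}[c]\to[\mu_\pm(\varphi)]$ and $|\varphi^{\pm n}c|\to\infty$.

\begin{lemma}\label{lem:enrich}
Let $\mu$ be a nonzero current, and let $\mathcal{W}$ be a finite set of reduced words, none of which involves the basis element $e$. There is an $h\in\Aut(F)$ such that $h\mu$ gives positive weight to every word in $\mathcal{W}$.
\end{lemma}

\begin{proof}
Choose a reduced word $v$ that does not involve $e$ and has each element of $\mathcal{W}$ as a subword. Then $ev$ is primitive. By a theorem of Kapovich--Lustig~\cite{KL1}, the closure of the set of primitive classes is the unique minimal nonempty closed $\Out(F)$--invariant subset of $\PCurr(F)$. Hence $[ev]$ lies in the closure of the orbit of $[\mu]$. Giving positive weight to finitely many words is an open condition, and the lemma follows.
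\end{proof}

\section{Groups with two fibrations}\label{sec:arrays}

\subsection{Arrays}

Let $J=\{\pm1,\pm2,\pm3,\pm4\}$. Let $\Sigma\subseteq\Sym(J)$ be a set of permutations such that:
\begin{itemize}
\item for all $j,i\in J$ there is a $\sigma\in\Sigma$ with $\sigma(j)=i$; and
\item if $\sigma\in\Sigma$, then the permutation $j\mapsto-\sigma(-j)$ is in $\Sigma$.
\end{itemize}
The \emph{array} of $\Sigma$ is the set of letters $\calB=\Sigma\times J^2$ together with the \emph{blocks}
\[
\calB(j,i)=\{(\sigma,p)\in\calB\mid\sigma(j)=i\},\qquad j,i\in J.
\]
For fixed $j$, the blocks $\calB(j,i)$ form a partition of $\calB$ that we call \emph{row $j$}. For fixed $i$ they also form a partition. Every block has at least $64$ letters, and $\calB(j,i)$ and $\calB(-j,-i)$ have the same size. The coordinate $p$ is only used to set aside some letters in each block: we put
\[
\calB^\circ(j,i)=\{(\sigma,p)\in\calB(j,i)\mid p\neq(j,i)\}.
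\]
Let $B$ be the free group on $\calB$, and let $B(j,i)$ be the free factor generated by $\calB(j,i)$.

\begin{definition}\label{def:seed}
A \emph{seed} for the array consists of the following, for each $j>0$ and $i\in J$:
\begin{enumerate}
\item an isomorphism $\iota_{j,i}\from B(j,i)\to B(-j,-i)$;
\item an atoroidal fully irreducible automorphism $\phi_{j,i}$ of $B(-j,-i)$ that acts trivially on homology; and
\item when $i>0$, an element $u_{j,i}\in B(-j,-i)$ that is nonzero in homology.
\end{enumerate}
For $j,i>0$, we say that the data indexed by $(j,i)$ and by $(j,-i)$ belong to the \emph{square} $(j,i)$.
\end{definition}

Fix a seed and an integer $n\geq1$, and write $\ad(g)$ for the map $x\mapsto gxg\inv$. For $j,i>0$ define
\begin{align*}
w_{j,i}&=u_{j,i}\,\phi_{j,i}(u_{j,i})\cdots\phi_{j,i}^{n-1}(u_{j,i})\in B(-j,-i),\\
\psi_{j,i}&=\ad(w_{j,i})\circ\phi_{j,i}^n\circ\iota_{j,i},\\
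\psi_{j,-i}&=\phi_{j,-i}^n\circ\iota_{j,-i}.
\end{align*}
For $j>0$ and $i\in J$ set $\psi_{-j,-i}=\psi_{j,i}\inv$. Thus we have an isomorphism $\psi_{j,i}\from B(j,i)\to B(-j,-i)$ for every $(j,i)\in J^2$.

\subsection{The group and its first fibration}

Let $E$ be the group generated by $B$ and letters $t_1,\dots,t_4,a_1,\dots,a_4$, subject to the following relations for each square $(j,i)$:
\begin{align}
a_it_j&=t_ja_i\,w_{j,i},\label{R1}\\
b\,t_ja_i&=t_ja_i\,\psi_{j,i}(b)&&\text{for }b\in B(j,i),\label{R2}\\
a_i\,b\,a_i\inv&=t_j\,\psi_{j,-i}(b)\,t_j\inv&&\text{for }b\in B(j,-i).\label{R3}
\end{align}
We write $a_{-i}=a_i\inv$. Let $F$ be the free group with basis $\calB\cup\{a_1,\dots,a_4\}$.

For $j>0$ define two automorphisms of $F$. The first one, $\alpha_j$, fixes each $a_i$ and satisfies
\[
\alpha_j(b)=a_iba_i\inv\qquad\text{for }i\in J\text{ and }b\in B(j,i).
\]
It depends only on $\Sigma$. The second one is given, for $i>0$, by
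\[
\Theta_j(a_i)=a_iw_{j,i},\qquad
\Theta_j\big|_{B(j,i)}=\ad(w_{j,i}\inv)\circ\psi_{j,i},\qquad
\Theta_j\big|_{B(j,-i)}=\psi_{j,-i}.
\]
The map $\Theta_j$ restricts to an automorphism of $B$ that carries the blocks of row $j$ to those of row $-j$, so it is indeed an automorphism of $F$. Set $\theta_j=\Theta_j\circ\alpha_j$ and $\theta_{-j}=\theta_j\inv$. Explicitly, for $j,i>0$,
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta_j(a_i)&=a_iw_{j,i},\\
\theta_j(b)&=a_i\,\psi_{j,i}(b)\,a_i\inv&&\text{for }b\in B(j,i),\\
\theta_j(b)&=w_{j,i}\inv a_i\inv\,\psi_{j,-i}(b)\,a_iw_{j,i}&&\text{for }b\in B(j,-i).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:first}
The group $E$ is the semidirect product of $F$ and the free group on $t_1,\dots,t_4$, where $t_j\inv gt_j=\theta_j(g)$ for $g\in F$.
\end{lemma}

\begin{proof}
Relations \eqref{R1} and \eqref{R2} say that conjugation by $t_j$ obeys the first two lines of~\eqref{eq:theta}. Given \eqref{R1}, relation \eqref{R3} says that it obeys the third line. The letters $a_i$ and the blocks of row $j$ together give a basis of $F$. So the presentation of $E$ is equivalent to the standard presentation of the semidirect product.
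\end{proof}

\subsection{Transposition and the second fibration}

The \emph{transposed array} is the array of $\Sigma\inv=\{\sigma\inv\mid\sigma\in\Sigma\}$. We identify its letters with those of $\calB$ by $(\sigma,(j,i))\leftrightarrow(\sigma\inv,(i,j))$, so that its block in position $(i,j)$ is $\calB(j,i)$. Define the \emph{transposed seed}, for $j,i>0$, by
\begin{gather*}
\iota^T_{i,j}=\iota_{j,i},\qquad \phi^T_{i,j}=\ad(u_{j,i})\circ\phi_{j,i},\qquad u^T_{i,j}=u_{j,i}\inv,\\
\iota^T_{i,-j}=\iota_{j,-i}\inv,\qquad \phi^T_{i,-j}=\iota_{j,-i}\inv\circ\phi_{j,-i}\inv\circ\iota_{j,-i}.
\end{gather*}
This is a seed for the transposed array. Transposition is carried out one square at a time, and it is an involution.

\begin{lemma}\label{lem:second}
After the roles of the $t$'s and the $a$'s are exchanged, the relations of the square $(j,i)$ are equivalent to the relations of the square $(i,j)$ for the transposed seed. Consequently $F'=\I{B,t_1,\dots,t_4}$ is free with basis $\calB\cup\{t_1,\dots,t_4\}$, and $E=F'\rtimes\I{a_1,\dots,a_4}$. The letters $a_i$ act on $F'$ by the transposed version of~\eqref{eq:theta}.
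\end{lemma}

\begin{proof}
Write $\phi=\phi_{j,i}$, $u=u_{j,i}$ and $u_m=u\phi(u)\cdots\phi^{m-1}(u)$. Then $(\phi^T)^m=\ad(u_m)\circ\phi^m$. If $u^T_m=u_m\inv$, then
\[
u^T_{m+1}=u_m\inv\cdot u_m\phi^m(u)\inv u_m\inv=u_{m+1}\inv.
\]
By induction $w^T_{i,j}=w_{j,i}\inv$, and therefore
\[
\psi^T_{i,j}=\ad(w_{j,i}\inv)\circ\psi_{j,i},\qquad\psi^T_{i,-j}=\psi_{j,-i}\inv,
\]
the second equality being immediate from the definitions. Now \eqref{R1} can be written $t_ja_i=a_it_jw^T_{i,j}$. Given this, \eqref{R2} is equivalent to $b\,a_it_j=a_it_j\psi^T_{i,j}(b)$ for $b\in B(j,i)$. Finally, \eqref{R3} is equivalent to $t_jbt_j\inv=a_i\psi^T_{i,-j}(b)a_i\inv$ for $b\in B(-j,i)$. These are the transposed relations. The remaining assertions follow from Lemma~\ref{lem:first} applied to the transposed seed.
\end{proof}

Thus $F$ and $F'$ are fibrations of $E$ of the same rank, and $FF'=E$.

\section{Dynamics of the generators}\label{sec:dynamics}

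In this section we show that, for suitable seeds and large $n$, the automorphisms $\theta_j$ play ping-pong on $\PCurr(F)$.

\subsection{An atoroidal factorization}

For $j>0$ define automorphisms $\beta_j$ and $\Phi_j$ of $F$ by
\begin{align*}
\beta_j(a_i)&=a_i\quad(i>0),& \beta_j(b)&=a_i\,\iota_{j,i}(b)\,a_i\inv\quad(i\in J,\ b\in B(j,i)),\\
\Phi_j(a_i)&=a_iu_{j,i}\quad(i>0),& \Phi_j\big|_{B(-j,-i)}&=\phi_{j,i}\quad(i\in J).
\end{align*}
Neither depends on $n$. Since $\Phi_j^n(a_i)=a_iw_{j,i}$, comparison with \eqref{eq:theta} gives
\begin{equation}\label{eq:factor}
\theta_j=\Phi_j^n\circ\beta_j.
\end{equation}

The first part of the next lemma is a variation on the analysis of single-edge extensions in~\cite[Proposition~4.1]{CU}.

\begin{lemma}\label{lem:atoroidal}
The automorphism $\Phi_j$ is atoroidal, and $\Delta_\pm(\Phi_j)$ is contained in the convex hull of the points $[\mu_\pm(\phi_{j,i})]$, $i\in J$.
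\end{lemma}

\begin{proof}
We drop the index $j$ from $\Phi$, $\phi$ and $u$. Build a marked graph as follows. Take a central vertex $o$. For each $i\in J$, add a vertex $v_i$ carrying a rose with petals $\calB(-j,-i)$, and an edge $s_i$ from $v_i$ to $o$. For $i>0$, add a second edge $s_i'$ from $o$ to $v_i$. The letter $a_i$, for $i>0$, is represented by $s'_is_i$, and $b\in B(-j,-i)$ is represented by $s_i\inv bs_i$. Then $\Phi$ is represented by the map that acts by $\phi_i$ on the $i$th rose, fixes each $s_i$, and sends $s_i'$ to $s_i'u_i$.

A loop contained in a rose is not periodic, because $\phi_i$ is atoroidal. Any other reduced loop is a concatenation of excursions from $o$ to $o$. Up to inversion, an excursion has one of the forms
\[
s_i\inv gs_i\quad(g\neq1),\qquad s_i'g(s_i')\inv\quad(g\neq1),\qquad s_i'gs_i,
\]
where $g\in B(-j,-i)$. Put $u_{i,m}=u_i\phi_i(u_i)\cdots\phi_i^{m-1}(u_i)$. The $m$th iterate sends an excursion to one of the same form, replacing $g$ by
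\[
\phi_i^m(g),\qquad u_{i,m}\phi_i^m(g)u_{i,m}\inv,\qquad u_{i,m}\phi_i^m(g)
\]
respectively. There is no cancellation between excursions. So if the loop is periodic, then some positive iterate fixes each of its excursions. For the first two forms this contradicts atoroidality of $\phi_i$. For the third form it gives $m[u_i]=0$ in homology, contrary to the choice of $u_i$. Hence $\Phi$ is atoroidal.

Let $\ell(\nu)$ be the total weight that a current $\nu$ gives to the edges $s_i$ and $s_i'$. The description above shows that $\ell$ is $\Phi$--invariant on conjugacy classes, and hence on all currents. Suppose $[\nu]\in\Delta_+(\Phi)$. The backward orbit of $[\nu]$ stays in $\Delta_+(\Phi)$, which misses a neighborhood of $\Delta_-(\Phi)$. The length estimate in Theorem~\ref{th:ns} therefore gives $|\Phi^{-m}\nu|\to0$. Thus $\ell(\nu)=\ell(\Phi^{-m}\nu)\to0$, and so $\ell(\nu)=0$.

It follows that $\nu=\sum_i\nu_i$, where $\nu_i$ is a current on $B(-j,-i)$ and $|\phi_i^{-m}\nu_i|\to0$. By Theorem~\ref{th:ns} applied to $\phi_i$, the current $\nu_i$ is a multiple of $\mu_+(\phi_i)$. The argument for $\Delta_-(\Phi)$ is symmetric.
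\end{proof}

\subsection{Rich seeds}

We attach a current $\mu(j,i)$ on $B(j,i)$ to every block by setting, for $j>0$ and $i\in J$,
\[
\mu(-j,-i)=\mu_+(\phi_{j,i}),\qquad\mu(j,i)=\iota_{j,i}\inv\mu_-(\phi_{j,i}).
\]
For every $(j,i)\in J^2$ and every nontrivial conjugacy class $c$ in $B(j,i)$, we have
\begin{equation}\label{eq:limit}
[\psi_{j,i}(c)]\to[\mu(-j,-i)]\quad\text{and}\quad|\psi_{j,i}(c)|\to\infty\qquad\text{as }n\to\infty.
\end{equation}
Transposing the seed does not change the projective current attached to a block.

Let $K$ be a positive integer for which Lemma~\ref{lem:bcl} holds for all of the automorphisms $\alpha_j^{\pm1}$, and put $L=2K+5$. These constants depend only on $\Sigma$.

\begin{definition}
The \emph{test words} of the block $(j,i)$ are the reduced words of length $L$ in the letters of $\calB^\circ(j,i)$ and their inverses. A current or conjugacy class is \emph{rich in the block $(j,i)$} if it gives positive weight to all of these test words. A seed is \emph{rich} if each $\mu(j,i)$ is rich in the block $(j,i)$.
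\end{definition}

\begin{lemma}\label{lem:richseed}
Rich seeds exist. The data belonging to the different squares can be chosen independently.
\end{lemma}

\begin{proof}
Fix $j>0$ and $i\in J$, and start with an automorphism of $B(-j,-i)$ given by Theorem~\ref{th:CP}. The test words of a block omit at least one letter of that block. By Lemma~\ref{lem:enrich}, some conjugate $\phi_{j,i}$ of our automorphism has $\mu_+(\phi_{j,i})$ rich in the block $(-j,-i)$. By the same lemma, we can then choose $\iota_{j,i}$ so that $\iota_{j,i}\inv\mu_-(\phi_{j,i})$ is rich in the block $(j,i)$. When $i>0$, let $u_{j,i}$ be any letter of $\calB(-j,-i)$.
\end{proof}

\subsection{Ping-pong}

We say that $\Sigma$ is \emph{mixing} if, whenever $j\neq j'$ and $i'\neq\pm i$, there is a $\sigma\in\Sigma$ with $\sigma(j)=i$ and $\sigma(j')=i'$. In this case $\calB^\circ(j,i)\cap\calB^\circ(j',i')$ has at least $62$ letters for all such indices.

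\begin{assumption}\label{stand}
For the rest of this section and in Section~\ref{sec:cc}, the set $\Sigma$ is mixing and the seed is rich.
\end{assumption}

\begin{proposition}\label{prop:pingpong}
There are pairwise disjoint open sets $N_j\subset\PCurr(F)$, $j\in J$, such that:
\begin{enumerate}
\item every current in $N_j$ is rich in some block of row $j$; and
\item if $n$ is sufficiently large, then for all $j\in J$ and all $[\nu]\notin N_j$ we have $\theta_j[\nu]\in N_{-j}$ and $|\theta_j\nu|\geq2|\nu|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D_j$ be the convex hull of the points $[\mu(j,i)]$, $i\in J$. It is compact and independent of $n$. Each of its points is rich in some block $(j,i)$.

Let $j'\neq j$. As $\Sigma$ is mixing, $\calB^\circ(j,i)$ contains letters $b,b'$ from different blocks of row $j'$. A current that is rich in the block $(j,i)$ gives positive weight to $bb'$, whereas every current in $D_{j'}$ gives it weight zero. So the sets $D_j$ are pairwise disjoint. Since richness is an open condition, they have pairwise disjoint open neighborhoods $N_j$ satisfying (1).

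Now let $j>0$. By Lemma~\ref{lem:atoroidal}, we have $\Delta_+(\Phi_j)\subseteq D_{-j}$ and $\Delta_-(\Phi_j)\subseteq\beta_jD_j$. Choose $C$ so that $\beta_j^{\pm1}$ changes lengths by a factor of at most $C/2$. Apply Theorem~\ref{th:ns} to $\Phi_j$ with this $C$ and with $U_+=N_{-j}$ and $U_-=\beta_jN_j$. In view of \eqref{eq:factor}, this gives (2) for both $\theta_j$ and $\theta_{-j}$.
\end{proof}

\section{Convex cocompactness}\label{sec:cc}

\subsection{Pushing richness from row to row}

The next lemma is the point at which we use the overlaps between different rows.

\begin{lemma}\label{lem:push}
The following holds for all sufficiently large $n$. Suppose that a conjugacy class $c$ is rich in the block $(j,i)$, and that $j'\neq j$ and $i'\neq\pm i$. Then $\theta_{j'}(c)$ is rich in the block $(-j',-i')$, and its Whitehead graph joins the vertex $a_{-i'}$ to a vertex in $\calB(-j',-i')^{\pm1}$.
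\end{lemma}

\begin{proof}
By \eqref{eq:limit}, for each letter $b\in\calB(j',i')$, the number of occurrences of each test word of the block $(-j',-i')$ in the cyclic word $\psi_{j',i'}(b)$ tends to infinity with $n$. Cutting a cyclic word open destroys fewer than $L$ occurrences. There are finitely many letters and blocks. So for large $n$, every reduced word $g\in B(-j',-i')$ conjugate to $\psi_{j',i'}(b)$ contains each of those test words or its inverse. It therefore suffices to show that $\theta_{j'}(c)$ contains $a_{i'}ga_{i'}\inv$ for some such $b$ and $g$.

As $\Sigma$ is mixing, the block $(j,i)$ has a test word $z=z_1\cdots z_L$ whose consecutive letters lie in different blocks of row $j'$ and whose middle letter $b$ lies in $\calB(j',i')$. Say $z_m\in\calB(j',i_m)$. By hypothesis $c$ contains $z$.

We record how $\Theta_k^{\pm1}$ acts on reduced words, for $k>0$. It preserves $B$ and multiplies each of $a_1,\dots,a_4$ on the right by an element of a single block. Hence no $a$--letters cancel when it is applied to a cyclically reduced word. Each maximal subword in $B$, possibly empty, is replaced by its image, multiplied on each side by at most one element of a single block.

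First suppose $j'>0$, so that $\theta_{j'}=\Theta_{j'}\circ\alpha_{j'}$. The word
\[
\alpha_{j'}(z)=\prod_{m=1}^L a_{i_m}z_ma_{i_m}\inv
\]
is reduced as written, since $i_m\neq i_{m+1}$. By Lemma~\ref{lem:bcl}, the class $\alpha_{j'}(c)$ contains $a_{i'}ba_{i'}\inv$. Applying $\Theta_{j'}$ retains these two $a$--letters and replaces $b$ by $\psi_{j',i'}(b)$, as required.

Now suppose $j'=-k<0$, so that $\theta_{j'}=\alpha_k\inv\circ\Theta_k\inv$. The element $g_m=\Theta_k\inv(z_m)$ lies in $B(k,-i_m)$ and is conjugate there to $\psi_{j',i_m}(z_m)$. Consider the free product decomposition of $B$ given by row $j'$. The letters $z_2,\dots,z_{L-1}$ are complete syllables of the maximal $B$--subword of $c$ that contains $z$, and none of them is its first or last syllable. The map $\Theta_k\inv$ sends syllables for row $j'$ to syllables for row $k$. Multiplication by an element of a block of row $k$ affects only a first or last syllable. Thus $\Theta_k\inv(c)$ contains $g_2\cdots g_{L-1}$. The word
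\[
\alpha_k\inv(g_2\cdots g_{L-1})=\prod_{m=2}^{L-1}a_{i_m}g_ma_{i_m}\inv
\]
is again reduced as written, and there are $K+1$ factors on each side of the middle one. By Lemma~\ref{lem:bcl}, the class $\theta_{j'}(c)$ contains the middle factor, which has the required form.
\end{proof}

We say that a conjugacy class is \emph{full in row $j$} if, for every $i\in J$, it is rich in the block $(j,i)$ and its Whitehead graph joins $a_i$ to a vertex in $\calB(j,i)^{\pm1}$.

\begin{lemma}\label{lem:fill}
If $c$ is full in row $j$ and $c'$ is full in row $j'\neq j$, then no proper free factor of $F$ contains conjugates of both $c$ and $c'$.
\end{lemma}

\begin{proof}
Let $W$ be the Whitehead graph of $\{c,c'\}$. By richness, $W$ contains the complete graph on each of the sixteen sets $\calB^\circ(j,i)^{\pm1}$ and $\calB^\circ(j',i)^{\pm1}$, $i\in J$. A letter is set aside in at most one block, so these sets cover $\calB^{\pm1}$.

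If $i'\neq\pm i$, the sets for $(j,i)$ and $(j',i')$ have more than one common vertex. These overlaps connect all sixteen sets, because for any $i_1,i_2\in J$ there is an $i'$ different from $\pm i_1$ and $\pm i_2$. Hence the subgraph of $W$ spanned by $\calB^{\pm1}$ is connected, and it stays connected when any one vertex is deleted.

Each remaining vertex $a_i$ has a neighbor in $\calB(j,i)^{\pm1}$ and a neighbor in $\calB(j',i)^{\pm1}$. These two sets are disjoint, since a permutation cannot send both $j$ and $j'$ to $i$. Thus $W$ is connected and has no cut vertex, and Lemma~\ref{lem:whitehead} applies.
\end{proof}

\subsection{Locating conjugacy classes}

Fix $n$ large enough for Proposition~\ref{prop:pingpong} and Lemma~\ref{lem:push}. Let $\Gamma$ be the abstract free group on the symbols $\theta_1,\dots,\theta_4$, with its natural homomorphism to $\Out(F)$. Write $\|\gamma\|$ for word length in $\Gamma$, and set $d(\gamma,\gamma')=\|\gamma'\gamma\inv\|$. This makes $\Gamma$ the vertex set of a tree in which the neighbors of $\gamma$ are the elements $\theta_j\gamma$, $j\in J$.

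For a nontrivial conjugacy class $c$, let $M(c)\subseteq\Gamma$ be the nonempty set on which the function $\gamma\mapsto|\gamma c|$ attains its minimum. For $g\in\Gamma$ we have
\begin{equation}\label{eq:equiv}
M(gc)=M(c)g\inv.
\end{equation}

\begin{lemma}\label{lem:escape}
Let $\gamma_0\in M(c)$, and let $\gamma_k=\theta_{j_k}\gamma_{k-1}$ for $k\geq1$, where $j_{k+1}\neq-j_k$. Then:
\begin{enumerate}
\item $[\gamma_kc]\in N_{-j_k}$ and $|\gamma_{k+1}c|\geq2|\gamma_kc|$ for all $k\geq1$; and
\item $\gamma_kc$ is full in row $-j_k$ for all $k\geq3$.
\end{enumerate}
In particular, $M(c)$ has diameter at most $1$.
\end{lemma}

\begin{proof}
If $[\gamma_1c]\notin N_{-j_1}$, then Proposition~\ref{prop:pingpong} gives
\[
|\gamma_0c|=|\theta_{-j_1}\gamma_1c|\geq2|\gamma_1c|,
\]
contradicting the choice of $\gamma_0$. So $[\gamma_1c]\in N_{-j_1}$. If $[\gamma_kc]\in N_{-j_k}$, then $[\gamma_kc]\notin N_{j_{k+1}}$, and (1) follows by induction from Proposition~\ref{prop:pingpong}. The bound on the diameter is a consequence of (1).

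The class $\gamma_1c$ is rich in some block $(-j_1,i)$. By Lemma~\ref{lem:push}, the class $\gamma_2c$ is rich in the block $(-j_2,i')$ for every $i'\neq\pm i$. Given $i''\in J$, we can choose such an $i'$ with $i''\neq\pm i'$. A second application of Lemma~\ref{lem:push} now shows that $\gamma_3c$ is full in row $-j_3$. The same lemma gives (2) for larger $k$ by induction.
\end{proof}

We can now prove our main technical result.

\begin{theorem}\label{th:criterion}
Suppose that $\Sigma$ is mixing and that the seed is rich. For all sufficiently large $n$, the monodromy of $F$ is free of rank $4$, purely atoroidal and convex cocompact, and $E$ is hyperbolic.
\end{theorem}

\begin{proof}
Suppose that $g\in\Gamma$ is nontrivial and that $g^kc=c$ for some $k>0$ and some nontrivial class $c$. By \eqref{eq:equiv}, the nonempty finite set $M(c)$ is invariant under right multiplication by $g^k$. This is impossible in a torsion-free group. Hence $\Gamma$ embeds in $\Out(F)$ and is purely atoroidal. By Lemma~\ref{lem:first}, its image is the monodromy of $F$, and $E\cong E_\Gamma$.

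Next suppose that nontrivial classes $c$ and $c'$ are conjugate into a common proper free factor. We claim that
\begin{equation}\label{eq:five}
d(\gamma,\gamma')\leq5\qquad\text{for all }\gamma\in M(c)\text{ and }\gamma'\in M(c').
\end{equation}
If not, choose a vertex $\delta$ on the geodesic from $\gamma$ to $\gamma'$ at distance at least $3$ from both ends. The geodesics from $\gamma$ and from $\gamma'$ reach $\delta$ along different edges. By Lemma~\ref{lem:escape}, the classes $\delta c$ and $\delta c'$ are full in different rows. But they are conjugate into a common proper free factor, contradicting Lemma~\ref{lem:fill}.

Fix a nontrivial proper free factor $A$, a nontrivial class $c$ in $A$, and an element $\gamma\in M(c)$. Let $g\in\Gamma$, and let $A=A_0,\dots,A_m=gA$ be a geodesic in the free factor graph. Choose a nontrivial class $c_k$ in each $A_k$, with $c_0=c$, and put $c_{m+1}=gc$. Any two consecutive classes $c_k,c_{k+1}$ are conjugate into a common proper free factor. By \eqref{eq:equiv} and \eqref{eq:five},
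\[
\|g\|-2\|\gamma\|\leq d(\gamma,\gamma g\inv)\leq5(m+1).
\]
Orbit maps are Lipschitz, so this shows that $g\mapsto gA$ is a quasi-isometric embedding. Thus $\Gamma$ is convex cocompact, and $E$ is hyperbolic by Theorem~\ref{th:DT}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to choose the array and the seed. For the first theorem we make the presentation symmetric.

\begin{restateA}
There is a hyperbolic group $E$ with a fibration $F$ and an automorphism $\tau$ such that the monodromy of $F$ is convex cocompact, purely atoroidal and free of rank $4$, and $F\cdot\tau(F)=E$. In particular, the quasi-isometry $\tau$ does not send $F$ into a bounded neighborhood of any coset of $F$.
\end{restateA}

\begin{proof}
Take $\Sigma=\Sym(J)$, which is mixing. Let $s$ be the permutation of $J$ that cycles $1,2,3,4$ and satisfies $s(-j)=-s(j)$. Define $\tau$ on $J^2$ and on $\calB$ by
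\[
\tau(j,i)=(s(i),j),\qquad\tau(\sigma,p)=(\sigma\inv s\inv,\tau(p)).
\]
Then $\tau$ carries $\calB(j,i)$ to $\calB(s(i),j)$ and $\calB^\circ(j,i)$ to $\calB^\circ(s(i),j)$. In particular it carries test words to test words. We have $\tau^2(j,i)=(s(j),s(i))$ and $\tau^2(\sigma,p)=(s\sigma s\inv,\tau^2(p))$. Hence $\tau$ has order $8$ and $\tau^4$ fixes no square, so $\I{\tau}$ acts freely on the sixteen squares.

Using Lemma~\ref{lem:richseed}, choose rich data on one square in each orbit. Extend around the orbit by the following rule: the data on the square $(s(i),j)$ are the transposed data of the square $(j,i)$, with the letters renamed by $\tau$. The rule is consistent after eight steps, because transposition is an involution and $\tau^8$ is the identity. The resulting seed is rich, since transposition does not change the current attached to a block.

Take $n$ large enough for Theorem~\ref{th:criterion}, and extend $\tau$ to all of the generators of $E$ by
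\[
\tau(t_j)=a_j,\qquad\tau(a_i)=t_{s(i)}.
\]
By Lemma~\ref{lem:second}, it carries the relations of the square $(j,i)$ to relations equivalent to those of the square $(s(i),j)$. So $\tau$ is an automorphism of $E$ with $\tau(F)=F'$, and $F\cdot\tau(F)=E$. The assertions about $E$ and the monodromy follow from Theorem~\ref{th:criterion}. Finally, $\tau(F)$ maps onto the infinite group $E/F$, whereas a bounded neighborhood of a coset of $F$ has finite image there.
\end{proof}

For the second theorem we use an array that is mixing but whose transpose is not.

\begin{restateB}
There is a hyperbolic group $E$ with two fibrations $F$ and $F'$ of the same rank such that the monodromy of $F$ is convex cocompact, while the monodromy of $F'$ contains an element of infinite order that preserves a nontrivial free splitting of $F'$. In particular, the monodromy of $F'$ is not convex cocompact.
\end{restateB}

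\begin{proof}
Divide $J$ into the halves $J_1=\{\pm1,\pm2\}$ and $J_2=\{\pm3,\pm4\}$. Let $\Sigma$ be the set of permutations $\sigma$ for which $\sigma\inv(1)$ and $\sigma\inv(-1)$ lie in the same half. Both halves are symmetric under negation, so $\Sigma$ is closed under the operation required in Section~\ref{sec:arrays}.

We check that $\Sigma$ is mixing, which also shows that all blocks are nonempty. Suppose that we prescribe $\sigma(j)=i$ and $\sigma(j')=i'$, where $j\neq j'$ and $i'\neq\pm i$. This determines at most one of $\sigma\inv(1)$ and $\sigma\inv(-1)$. Each half has at least two elements other than $j$ and $j'$. So we can place the undetermined preimages so that $\sigma\inv(1)$ and $\sigma\inv(-1)$ lie in one half, and then complete $\sigma$ arbitrarily.

Choose a rich seed and take $n$ large. By Theorem~\ref{th:criterion}, the group $E$ is hyperbolic and the monodromy of $F$ is convex cocompact. By Lemma~\ref{lem:second}, the subgroup $F'$ is a fibration of the same rank.

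The definition of $\Sigma$ says that, for $k=1,2$,
\[
\mathcal{Z}_k:=\bigcup_{j\in J_k}\calB(j,1)=\bigcup_{j\in J_k}\calB(j,-1).
\]
Put $A_1=\I{\mathcal{Z}_1,t_1,t_2}$ and $A_2=\I{\mathcal{Z}_2,t_3,t_4}$, so that $F'=A_1\ast A_2$. We read the action of $a_1$ on $F'$ from the transposed version of \eqref{eq:theta}. For $j>0$, it multiplies $t_j$ by an element of $B(-j,-1)$. For $j\in J$, it sends $B(j,1)$ into the subgroup generated by $t_{|j|}$, $B(j,-1)$ and $B(-j,-1)$. Hence conjugation by $a_1$ maps each $A_k$ into itself. As it is an automorphism of $A_1\ast A_2$, it preserves both factors.

If a nonzero power of $a_1$ acted on $F'$ as an inner automorphism, then $E$ would contain $F'\times\mathbb{Z}$, contradicting hyperbolicity. So $a_1$ has infinite order in $\Out(F')$. It fixes the vertex $[A_1]$ of the free factor graph of $F'$, and therefore the monodromy of $F'$ is not convex cocompact.
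\end{proof}

\end{document}
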